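\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Approximation Schemes for Fair Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair rank aggregation asks for a ranking of $d$ candidates that meets group quotas on prescribed prefixes and minimizes the total Kendall tau distance to $n$ input rankings. For an arbitrary number of groups, the best known approximation factors are $2+\eps$ under top-$k$ fairness and $2.881$ under block fairness. Both are due to Chakraborty, Das, Dey and Yan (IJCAI'25), who asked whether there is a polynomial-time approximation scheme (PTAS).

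We give a randomized PTAS for both notions, for any number of groups. Under top-$k$ fairness it runs in time $O(d^3\log d+nd^2)$ for every fixed $\eps$, the same bound as the $(2+\eps)$-approximation. We also obtain a PTAS for arbitrary quotas on any constant number of prefixes. In contrast, with arbitrary quotas on an unbounded number of prefixes, the problem has no PTAS unless $\mathsf{P}=\mathsf{NP}$.
\end{abstract}

\section{Introduction}
Hiring committees, admission panels and search engines all have to merge conflicting rankings into one. Kemeny's formulation~\cite{kemeny} asks for a ranking with the fewest pairwise disagreements with the inputs. Finding one is NP-hard~\cite{btt,dwork}, but there is a PTAS~\cite{ks}.

When high positions carry a benefit, one may also require that every protected group is adequately represented in them. Wei et al.~\cite{wei} and Chakraborty et al.~\cite{cdks} introduced proportional requirements of this kind into rank aggregation. The general form below is taken from~\cite{cly}, and its two special cases from~\cite{cdks}.

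\begin{definition}[Fair Ranking]\label{def:fair}
Let $d$ candidates be partitioned into groups $G_1,\dots,G_g$. We are given prefix lengths $k_1<\dots<k_s$ and integer quotas $\mathrm{lo}_{ij}\le \mathrm{up}_{ij}$. A ranking is \emph{fair} if, for all $i$ and $j$, its first $k_j$ positions hold between $\mathrm{lo}_{ij}$ and $\mathrm{up}_{ij}$ members of $G_i$. Two special cases are specified by numbers $\alpha_i,\beta_i\in[0,1]$.
\begin{itemize}
\item \emph{Top-$k$ fairness:} there is one prefix length $k$, with quotas $\lfloor\alpha_ik\rfloor$ and $\lceil\beta_ik\rceil$.
\item \emph{Block fairness:} a block size $b$ is given for which all $b\alpha_i$ and $b\beta_i$ are integers. Every multiple $h$ of $b$ with $k\le h\le d$ is a prefix length, with quotas $\alpha_ih$ and $\beta_ih$.
\end{itemize}
\end{definition}

Replacing each input by a closest fair ranking and keeping the best result gives a $3$-approximation in both special cases~\cite{cdks,wei}. Chakraborty, Das, Dey and Yan~\cite{cddy} improved this to $2+\eps$ for top-$k$ fairness and to $2.881$ for block fairness. They showed that the factor $2$ is inherent in their top-$k$ algorithm, and asked for a PTAS and for better guarantees under stricter notions. Ando and Yokoi~\cite{ay} extended the two factors to matroid and flag matroid constraints, respectively. Chakraborty, Le and Yan~\cite{cly} obtained a factor of $2$ when both $g$ and $s$ are constant.

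\subsection{Our contribution}
Our results are summarized below. None of our algorithms restricts the number of groups.

\begin{center}
\begin{tabular}{lll}
\toprule
Constraint & Previous work & This paper\\
\midrule
Top-$k$ & $2+\eps$~\cite{cddy}; $2$ for constant $g$~\cite{cly} & $1+\eps$ (Theorem~\ref{thm:main})\\
Any quotas, constant $s$ & $2$ for constant $g$~\cite{cly} & $1+\eps$ (Theorem~\ref{thm:main})\\
Block & $2.881$~\cite{cddy} & $1+\eps$ (Theorem~\ref{thm:block})\\
Any quotas, unbounded $s$ & NP-hard~\cite{btt} & no PTAS (Theorem~\ref{thm:hard})\\
\bottomrule
\end{tabular}
\end{center}

Each of these problems contains Kemeny aggregation, and the total distance is an integer at most $nd^2$. So the running time cannot also be polynomial in $1/\eps$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

The top-$k$ algorithm of~\cite{cddy} chooses the top set to minimize the cost of the pairs that it separates, and ignores how this choice affects the cost within the two sides. We account for that effect. Inside a suitable window around position $k$ the instance is dense, and the candidates fall into constantly many interchangeable types. Outside the window so few candidates change sides that their costs are almost additive. A minimum-cost flow handles both parts together.

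Block fairness needs a different method, because it couples up to $d$ prefixes and candidates move at all distance scales. We confine each candidate to a precomputed range and represent the remaining long moves by a penalty. We then round a Sherali--Adams relaxation from long ranges to short ones, conditioning only on a constant number of candidates at each position.

\subsection{Other related works}
Fair aggregation under the Spearman footrule is studied in~\cite{cdks,cmsy,cly}, and fair modification of a single ranking in~\cite{csv,cdks,ay}.

We build on several known techniques. Additive schemes for dense ordering problems go back to~\cite{afk,fk}. Estimating the cost of a move against a nearby reference ranking is an idea from~\cite{ks,karp}. The greedy repair of Lemma~\ref{lem:greedy} is essentially that of~\cite{cdks}, and its simultaneous optimality for all prefixes reflects the flag matroid structure found in~\cite{ay}. Randomly shifted dyadic intervals are used as in~\cite{arora}. Rounding by conditioning with an entropy analysis was developed in~\cite{brs,rt} and applied to dense problems in~\cite{yz,mr}. Lemma~\ref{lem:round} is a variant in which a variable may be conditioned only on its ancestors in a tree.

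\section{Preliminaries}

\paragraph{Notations.}
Let $V$ be the set of candidates and $[d]=\{1,\dots,d\}$. A ranking is a bijection $\sigma:V\to[d]$, so $\sigma(v)$ is the position of $v$. For every integer $p$, put $\sigma[p]=\{v:\sigma(v)\le p\}$. All intervals consist of integers, and $x^+=\max(x,0)$.

\paragraph{Distance metric and objective.}
The Kendall tau distance $\K(\sigma,\sigma')$ is the number of pairs that $\sigma$ and $\sigma'$ order differently. Let $w(u,v)$ be the fraction of inputs that put $u$ before $v$, so $w(u,v)+w(v,u)=1$ for $u\ne v$. Placing $u$ before $v$ costs $w(v,u)$. The average distance from $\sigma$ to the inputs is then
\[
C(\sigma)=\sum_{\sigma(u)<\sigma(v)}w(v,u).
\]
We assume that a fair ranking exists, fix an optimal one $\sigma^*$, and put $\opt=C(\sigma^*)$. We use the elementary inequalities
\begin{gather}
|C(\sigma)-C(\sigma')|\le\K(\sigma,\sigma')\le C(\sigma)+C(\sigma'),\label{eq:tri}\\
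\sum_v|\sigma(v)-\sigma'(v)|=\sum_p|\sigma[p]\sd\sigma'[p]|\le2\K(\sigma,\sigma'),\label{eq:foot}\\
|\sigma[p]\sd\sigma'[p]|\le2\sqrt{\K(\sigma,\sigma')}.\label{eq:sqrt}
\end{gather}
For~\eqref{eq:tri}, the two orders of a pair have costs summing to $1$. For~\eqref{eq:foot}, an adjacent swap moves two candidates by one position. For~\eqref{eq:sqrt}, every member of $\sigma[p]\setminus\sigma'[p]$ is inverted with every member of $\sigma'[p]\setminus\sigma[p]$.

Each algorithm starts from a reference ranking $\tau$. We write $a_v$ for the total cost in $\tau$ of the pairs containing $v$, so $\sum_va_v=2C(\tau)$. We assume that $1/\eps\ge2$ is an integer. It suffices to achieve a factor $1+O(\eps)$ with constant probability, since we can rescale $\eps$ and keep the best of several runs.

\paragraph{Known results.}

\begin{theorem}[\cite{ks}]\label{thm:ks}
Without fairness constraints, a $(1+\eps)$-approximate ranking can be found with high probability in time $O_\eps(d^3\log d+nd^2)$.
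\end{theorem}

\begin{theorem}[Weak regularity~\cite{fk}]\label{thm:fk}
Given $\gamma>0$ and $w\in[0,1]^{W\times W}$, one can find in time $O_\gamma(|W|^2)$ a partition of $W$ into $O_\gamma(1)$ classes for which the following holds with probability at least $0.9$. There is $w'\in[0,1]^{W\times W}$, constant on each product of two classes, such that $|\sum_{A\times B}(w-w')|\le\gamma|W|^2$ for all $A,B\subseteq W$.
\end{theorem}

\begin{theorem}[\cite{cdks}]\label{thm:cdks}
For a single prefix, a fair ranking closest to a given ranking can be found in linear time. Under block fairness, a $3$-approximate fair aggregate ranking can be found in polynomial time.
\end{theorem}

\section{Cheapest Fair Labeling with a Given Profile}

The lengths $k_1,\dots,k_s$ cut $[d]$ into at most $s+1$ nonempty \emph{segments} $B_0,B_1,\dots$. A \emph{labeling} $\lambda$ assigns a segment index to each candidate and uses the index $j$ exactly $|B_j|$ times. Every ranking induces a labeling, which determines whether the ranking is fair. We may therefore speak of fair labelings.

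Suppose that $V$ is also partitioned into $t$ \emph{types}, and that giving label $j$ to $v$ has a \emph{price} $h_v(j)$. The price of $\lambda$ is $h(\lambda)=\sum_vh_v(\lambda(v))$. Its \emph{profile} is the vector of the numbers $|T\cap\lambda^{-1}(j)|$ over all types $T$ and labels $j$.

\begin{lemma}\label{lem:label}
A cheapest fair labeling for every attainable profile can be found in total time $d^{O(st)}$. If $s=1$ and an interval is prescribed for each number $|T\cap\lambda^{-1}(0)|$, then a cheapest fair labeling respecting these intervals, if any, can be found in time $O(d^3)$.
\end{lemma}

\begin{proof}
For the first claim, run a dynamic program over the candidates, one group after another (compare~\cite{cly}). Its state is the partial profile together with the number of members of the current group having each label. The quotas of a group are checked when the group ends. The segment sizes are checked from the final profile.

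For the second claim, build a network with one node per group and one per type. Each candidate $v$ is a unit-capacity arc from its group to its type, of cost $h_v(0)-h_v(1)$. Arcs from the source to the groups have the quotas as lower and upper bounds. Arcs from the types to the sink have the prescribed intervals as bounds. Integral flows of value $k_1$ correspond to the allowed top sets. The network has size $O(d)$, so $O(d)$ shortest-path augmentations, of time $O(d^2)$ each, find a cheapest one.
\end{proof}

\section{An Approximation Scheme for Top-\texorpdfstring{$k$}{k} Fairness}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, fair rank aggregation under top-$k$ fairness has a randomized $(1+\eps)$-approximation algorithm with running time $O_\eps(d^3\log d+nd^2)$. For every fixed $s$, there is a randomized PTAS for arbitrary quotas on $s$ prefixes.
\end{theorem}

In this section, $O(\cdot)$ may hide a dependence on $s$.

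\paragraph{Description of the algorithm.}
Let $\tau$ be the input ranking of least cost; it need not be fair. Averaging~\eqref{eq:tri} over the inputs gives $C(\tau)\le2\opt$, and hence $\K(\tau,\sigma^*)\le3\opt$. In particular, $\opt<1/3$ forces $\tau=\sigma^*$. So we return $\tau$ if it is fair and $C(\tau)<1/3$, and otherwise we know that $\opt\ge1/3$.

We need a number $\rho$ with $\opt\le\rho^2\le5\opt$. For $s=1$, let $\rho^2$ be the cost of a fair ranking closest to $\tau$, which is at most $C(\tau)+\K(\tau,\sigma^*)$. For larger $s$, try all powers of two between $1/2$ and $2d^2$ as $\rho^2$. Define
\[
f_v(p)=\sum_{u\ne v,\ \tau(u)\le p}w(v,u)+\sum_{u\ne v,\ \tau(u)>p}w(u,v).
\]
This function is $1$-Lipschitz in $p$, and $f_v(\tau(v))=a_v$.

\begin{enumerate}
\item \textbf{Windows.} Choose an integer $R\in[\lceil\rho\rceil,e^{1/\eps}\lceil\rho\rceil]$ with probability proportional to $1/R$, and put $\xi=\eps\rho^2/R$. The \emph{windows} are the intervals $(k_j-R,k_j+R]$. The \emph{zones} are the maximal intervals in their union. Let $W$ be the set of candidates $v$ with $a_v\le R$ and $\tau(v)$ in some zone, called the zone of $v$. Then $|W|\le2sR$.
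\item \textbf{Types.} Partition $W$ by Theorem~\ref{thm:fk} with $\gamma=\eps^2e^{-4/\eps}$, and refine the partition by zones. Partition $V\setminus W$ according to the segment containing $\tau(v)$. The resulting $O_\eps(1)$ sets are the types.
\item \textbf{Prices.} Put $h_v(j)=0$ if $v\in W$ and $B_j$ meets the zone of $v$. Otherwise put $h_v(j)=\min_{p\in B_j}f_v(p)$.
\item \textbf{Labelings.} Guess the profile of the labeling $\lambda^*$ of $\sigma^*$ to within $\ell_1$-distance $\xi$, as specified below. For each guess, find a cheapest matching fair labeling $\lambda$ by Lemma~\ref{lem:label}.
\item \textbf{Rankings.} For each such $\lambda$, order each label class by Theorem~\ref{thm:ks} and concatenate the classes. Return the best ranking found.
\end{enumerate}

\paragraph{Approximation guarantee.}
Call $v$ \emph{exceptional} if $a_v>R$, or if $v\in\sigma^*[p]\sd\tau[p]$ for some $p=k_j\pm R$. Let $X$ be the set of exceptional candidates. For $v\notin X$, the positions $\tau(v)$ and $\sigma^*(v)$ lie in exactly the same windows. If they lie in none, then they lie in the same segment.

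\begin{lemma}\label{lem:few}
With probability at least $1/2$, we have $|X|\le20s\xi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:foot}, the sum of $|X|$ over all $R\ge1$ is at most $\sum_va_v+2s\K(\tau,\sigma^*)\le10s\rho^2$. The sum of $1/R$ over the allowed values is at least $1/\eps$. Hence $\Ex[R|X|]\le10s\eps\rho^2$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that $|X|\le20s\xi$ and that the partition in Step~2 satisfies Theorem~\ref{thm:fk}. Let $\lambda$ be a labeling with $h(\lambda)\le h(\lambda^*)$ whose profile is within $\ell_1$-distance $\xi$ of that of $\lambda^*$. Then some ranking with labeling $\lambda$ costs at most $(1+O(\eps))\opt$.
\end{lemma}

\begin{proof}
We transform $\sigma^*$ in two stages. Note that $\xi R=\eps\rho^2$ and $\xi\le\eps\rho$.

\emph{Permuting within types.} Let $W'=W\setminus X$. The profiles of $\lambda$ and $\lambda^*$ restricted to $W'$ differ by at most $\xi+2|X|$. So we can permute the members of $W'$ within their types in such a way that all but $O(\xi)$ of them land in the segment prescribed by $\lambda$. Call the resulting ranking $\sigma_1$ and its labeling $\lambda_1$.

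Each member of $W'$ lies in its zone in both $\sigma^*$ and $\sigma_1$, and so has price $0$ in both. No other candidate moves. Thus
\begin{equation}\label{eq:price}
h(\lambda_1)=h(\lambda^*)\ge h(\lambda).
\end{equation}
A candidate outside $W'$ that $\sigma^*$ places in a zone is exceptional. Hence at most $|W||X|=O(\eps\rho^2)$ pairs not contained in $W'$ change order.

The pairs inside $W'$ have the same total $w'$-cost in $\sigma^*$ and $\sigma_1$. In any order of $W'$, their $w$-cost and $w'$-cost differ by at most $(m\gamma+1/m)|W|^2$, for every integer $m\ge1$. To see this, cut the order into $m$ nearly equal consecutive pieces, apply Theorem~\ref{thm:fk} to each piece and the union of the earlier pieces, and bound the pairs within pieces trivially. With $m=\lceil\gamma^{-1/2}\rceil$, the difference is $O(\sqrt\gamma R^2)=O(\eps\rho^2)$. Therefore
\[
C(\sigma_1)\le\opt+O(\eps\rho^2).
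\]

\emph{Moving the remaining candidates.} Let $Y=\{v:\lambda_1(v)\ne\lambda(v)\}$. We already have $|Y\cap W|=O(\xi)$. Outside $W$, the labeling $\lambda_1$ equals $\lambda^*$, and it differs from the labeling of $\tau$ only on $X$. The types outside $W$ record the labeling of $\tau$. So, by the closeness of the profiles, $\lambda$ differs from that labeling on at most $|X|+\xi$ candidates outside $W$. It follows that $|Y|=O(\xi)$.

Give each $v\in Y$ a key $p_v\in B_{\lambda(v)}$ minimizing $f_v$, and give every other $v$ the key $\sigma_1(v)$. Sorting by keys, with arbitrary tie-breaking, yields a ranking $\sigma_2$ with labeling $\lambda$.

By~\eqref{eq:tri} and~\eqref{eq:sqrt}, $|\sigma_1[p]\sd\tau[p]|=O(\rho)$ for all $p$. For $v\in Y$, the set of predecessors of $v$ in $\sigma_2$ differs from $\sigma_1[p_v]$ in at most $|Y|+1=O(\rho)$ candidates. So the pairs containing $v$ cost $f_v(p_v)\pm O(\rho)$ in $\sigma_2$, and they cost $f_v(\sigma_1(v))\pm O(\rho)$ in $\sigma_1$. Pairs disjoint from $Y$ keep their order. Allowing for the double counting of pairs inside $Y$,
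\[
C(\sigma_2)-C(\sigma_1)\le\sum_{v\in Y}\bigl(f_v(p_v)-f_v(\sigma_1(v))\bigr)+O(|Y|\rho+|Y|^2).
\]
If $v\in W$ and $B_j$ meets its zone, then $\min_{B_j}f_v\le a_v+2sR=O(R)$. Hence $h_v(j)\le\min_{B_j}f_v\le h_v(j)+O(R)$ for all $v$ and $j$. The sum above is therefore at most $h(\lambda)-h(\lambda_1)+O(|Y|R)$. By~\eqref{eq:price}, $C(\sigma_2)\le C(\sigma_1)+O(\eps\rho^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With constant probability, the hypotheses of Lemma~\ref{lem:exchange} on $X$ and on the partition hold. For the guess matched by $\lambda^*$, the labeling found in Step~4 satisfies the remaining hypotheses. Once a labeling is fixed, so is the cost of the pairs with different labels. Thus Step~5 loses only a further factor $1+\eps$.

For fixed $s$, we try all exact profiles, which takes polynomial time. For $s=1$, we guess each number $|T\cap(\lambda^*)^{-1}(0)|$ up to an interval of $\max(1,\lfloor\xi/(2t)\rfloor)$ consecutive integers, where $t$ is the number of types. A type inside $W$ has at most $2R$ members. In a type outside $W$, at most $|X|\le20R$ members are not on the side given by $\tau$. So there are $O(tR/\xi)=O_\eps(1)$ intervals to try per type, and $O_\eps(1)$ guesses in all. Computing $w$, $\tau$ and all the $f_v$ takes time $O(nd^2)$. Lemma~\ref{lem:label} and Theorem~\ref{thm:ks} give the stated bound.
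\end{proof}

\paragraph{Implications to matroid constraints.}
Lemmas~\ref{lem:few} and~\ref{lem:exchange} do not use the form of the constraints on the labeling. If the top $k$ candidates must form a base of a given matroid, then Step~4 with an exact profile is a weighted intersection of that matroid with a partition matroid, which is solvable in polynomial time. So the factor $2+\eps$ of~\cite{ay} also improves to $1+\eps$.

\section{An Approximation Scheme for Block Fairness}\label{sec:block}

\begin{theorem}\label{thm:block}
Fair rank aggregation under block fairness has a randomized PTAS. The number of groups and the block size are part of the input.
\end{theorem}

In this section and the next, ``fair'' means block-fair, and $\tau$ is a fair ranking with $C(\tau)\le3\opt$, given by Theorem~\ref{thm:cdks}.

\paragraph{Description of the algorithm.}
We compute a range for each candidate and cut it into constantly many cells. We choose one cell per candidate so as to nearly minimize a surrogate objective $\Psi$, in which fairness is replaced by a penalty. Finally, we sort the candidates by their cells and repair the result greedily. This section shows that little is lost in passing to $\Psi$. Section~\ref{sec:min} shows how to minimize it.

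\subsection{Greedy repair and the surrogate objective}
For an integer $p$ and a set $S\subseteq V$, define the \emph{excess} and the \emph{deficiency}
\[
E_p(S)=\min_{\sigma\text{ fair}}|S\setminus\sigma[p]|,\qquad
E'_p(S)=\min_{\sigma\text{ fair}}|\sigma[p]\setminus S|=E_p(S)+|\tau[p]|-|S|.
\]

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item[(a)] Given a ranking $\pi$, one can compute in polynomial time a fair $\sigma$ that attains both minima for all $p$ and all prefixes $S$ of $\pi$.
\item[(b)] Each $E_p(S)$ is the maximum of at most four explicit functions of the form $\theta+\sum_i\varphi_i(|S\cap G_i|)$, where each $\varphi_i:\mathbb R\to\mathbb R$ is convex and $1$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c_i=|S\cap G_i|$. For a constrained length $h$, put
\[
e_h(S)=\max\Bigl\{\sum_i(c_i-\beta_ih)^+,\ \sum_i\max(c_i,\alpha_ih)-h\Bigr\}.
\]
If a set $P$ of size $h$ has $m_i\in[\alpha_ih,\beta_ih]$ members in each $G_i$, then
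\begin{equation}\label{eq:lower}
|S\setminus P|\ge\sum_i(c_i-m_i)^+=\sum_i\max(c_i,m_i)-h\ge e_h(S).
\end{equation}

Let $m_i(q,h)$ be the point of $[\alpha_ih,\beta_ih]$ nearest to $|\pi[q]\cap G_i|$. Since a fair ranking exists, $m_i(q,h)\le|G_i|$, and $\sum_im_i(q,h)$ is at most $h$ at $q=0$ and at least $h$ at $q=d$. This sum grows in steps of at most one. Let $q_h\le d$ be the largest $q$ at which it equals $h$. Let $P_h$ consist of the first $m_i=m_i(q_h,h)$ members of each $G_i$ in the order $\pi$.

For $P=P_h$ and $S=\pi[q]$, the first inequality in~\eqref{eq:lower} is an equality. So is the last: if $q\le q_h$, then $c_i>m_i$ forces $m_i=\beta_ih$, and if $q\ge q_h$, then $c_i<m_i$ forces $m_i=\alpha_ih$.

For $h<h'$ we have $m_i(q,h)\le m_i(q,h')\le(h'/h)\,m_i(q,h)$. The second inequality gives $q_h\le q_{h'}$, and the first then gives $P_h\subseteq P_{h'}$. Add $0$ and $d$ to the list of lengths, with $P_0=\emptyset$, $e_0(S)=|S|$, $P_d=V$ and $e_d(S)=0$. Let $\sigma$ list the successive differences of this chain, each in the order $\pi$. Then $\sigma$ is fair.

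Let $h<h'$ be consecutive lengths and let $h\le p\le h'$. By~\eqref{eq:lower},
\[
E_p(S)\ge\max\{e_h(S)-(p-h),\ e_{h'}(S)\}.
\]
If $S$ is a prefix of $\pi$, then $|S\setminus\sigma[p]|$ equals the right-hand side, because the members of $S$ come first within $P_{h'}\setminus P_h$. The cases $p<0$ and $p>d$ coincide with $p=0$ and $p=d$. This proves~(a). Every set is a prefix of some ranking, so the displayed inequality is always an equality, which proves~(b).
\end{proof}

A \emph{placement} $x$ assigns to each candidate $v$ a finite nonempty interval $x_v$, called its \emph{cell}. Put
\[
t_v=\min x_v,\qquad S_p=\{v:t_v\le p\},\qquad n_p=\sum_{v:\,p\in x_v}\frac1{|x_v|}.
\]
The cost $c_x(u,v)$ of an unordered pair is $w(v,u)$ if $x_u$ lies entirely before $x_v$, and $1$ if the two cells intersect. Define
\[
\Psi(x)=\sum_{\{u,v\}}c_x(u,v)+\sum_p\bigl(E'_p(S_p)+n_pE_p(S_p)\bigr).
\]
We call the second sum the \emph{penalty}. The next proof adapts a charging argument of Diaconis and Graham~\cite{dg}.

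\begin{lemma}\label{lem:sound}
Given a placement $x$, one can efficiently compute a fair $\sigma$ with $C(\sigma)\le\Psi(x)+\sum_v(|x_v|-1)$.
\end{lemma}

\begin{proof}
Sort the candidates by $t_v$, so that every $S_p$ is a prefix, and apply Lemma~\ref{lem:greedy}(a). The cost $C(\sigma)$ exceeds $\sum c_x(u,v)$ by at most the number of pairs $(u,v)$ with $x_v$ entirely before $x_u$ and $\sigma(u)<\sigma(v)$.

Fix $u$ and $p\in x_u$. Each such $v$ lies in $S_p$. At most $E_p(S_p)$ of them have $\sigma(v)>p$. The others satisfy $\sigma(u)<\sigma(v)\le p$, so there are at most $(t_u-\sigma(u))^++|x_u|-1$ of them. Now average over $p\in x_u$, sum over $u$, and use
\[
\sum_u(t_u-\sigma(u))^+=\sum_p|\sigma[p]\setminus S_p|=\sum_pE'_p(S_p).\qedhere
\]
\end{proof}

\subsection{Confining the candidates to ranges}
Define radii by $\rho^0_v=0$ and, for $0\le j<1/\eps$,
\[
\rho_v^{j+1}=\frac1\eps\Bigl(a_v+\rho_v^j+\bigl|\{u\ne v:|\tau(u)-\tau(v)|\le\rho_u^j/\eps\}\bigr|\Bigr).
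\]
They are nondecreasing in $j$, and $\sum_v\rho_v^{j+1}\le\eps^{-1}\bigl(6\opt+(1+2/\eps)\sum_v\rho_v^j\bigr)$. So the final radii $\bar\rho_v$, those with $j=1/\eps$, sum to $O_\eps(\opt)$. Call $v$ \emph{mobile} if $\bar\rho_v\ge1$, and \emph{frozen} otherwise.

A \emph{dyadic interval} is a set $\zeta+[i2^h,(i+1)2^h)$ with integers $i$ and $h\ge0$. The common shift $\zeta$ is chosen uniformly modulo a power of two exceeding every $\bar\rho_v/\eps$. Two dyadic intervals are nested or disjoint. The \emph{range} of a frozen $v$ is $J_v=\{\tau(v)\}$. For a mobile $v$, we start with the smallest dyadic interval $J_v\ni\tau(v)$ of size at least $\bar\rho_v/\eps$.

We then enlarge the ranges once. Call a dyadic interval $J$ \emph{crowded} if it is contained in the ranges of at least $|J|$ mobile candidates. For each maximal crowded $J$, replace every mobile range contained in $J$ by $J$. For the resulting ranges, put
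\[
V_p=\{v\text{ mobile}:p\in J_v\},\qquad D(p)=|V_p|,\qquad M=\sum_pD(p)=\sum_{v\text{ mobile}}|J_v|.
\]

\begin{lemma}\label{lem:ranges}
We have $M\le c_\eps\opt$ for a computable constant $c_\eps\ge1$. Moreover, $D(p)\le3|J_v|$ whenever $v\in V_p$.
\end{lemma}

\begin{proof}
The initial mobile ranges have total size $O_\eps(\opt)$. A maximal crowded $J$ contains at most $|J|$ ranges, since the positions $\tau(v)$ are distinct. Enlarging them adds at most $|J|^2$, which is at most the initial value of $\sum_{p\in J}D(p)$. So the total size at most doubles.

Suppose that $p$ lies in a maximal crowded $J$. Every range of a member of $V_p$ now contains $J$. At most $|J|$ of them equal $J$. Fewer than $2|J|$ are larger, because the parent of $J$ is not crowded. If $p$ lies in no crowded interval, then the mobile ranges containing $p$ are unchanged, and the smallest of them is not crowded. Both cases give the claim.
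\end{proof}

The optimal ranking may move some candidates far outside their ranges. The next lemma shows that returning them to their positions in $\tau$ saves almost enough to pay the resulting penalty. We identify a vector $y\in\mathbb Z^V$ with the placement whose cells are $\{y_v\}$.

\begin{lemma}\label{lem:complete}
There is a vector $y$, depending on $\zeta$, such that $y_v\in J_v\cap\{\tau(v),\sigma^*(v)\}$ for all $v$ and $\Ex\,\Psi(y)\le(1+O(\eps))\opt$.
\end{lemma}

\begin{proof}
Let $\Delta_v=|\sigma^*(v)-\tau(v)|$, and let $I_v$ be the closed interval between these two positions. By~\eqref{eq:tri} and~\eqref{eq:foot}, $\sum_v\Delta_v\le8\opt$. Hence for some $j<1/\eps$, the candidates with $\rho_v^j<\Delta_v\le\rho_v^{j+1}$ have total displacement at most $8\eps\opt$. Fix this $j$.

Call $v$ \emph{near} if $\Delta_v\le\rho_v^j$ and $\sigma^*(v)\in J_v$, \emph{far} if $\Delta_v>\rho_v^{j+1}$, and \emph{middle} otherwise. Put $y_v=\sigma^*(v)$ for near $v$, and $y_v=\tau(v)$ for all others. Each integer equals $y_v$ for at most two candidates.

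If $\Delta_v\le\rho^j_v$, then $\sigma^*(v)\notin J_v$ has probability at most $\eps$; for a frozen $v$ we then have $\Delta_v=0$. Therefore the quantity
\[
\Gamma=\eps\opt+\sum_{v\text{ middle}}\Delta_v
\]
has expectation $O(\eps)\opt$. We show that $\Psi(y)\le\opt+O(\Gamma)$. By the definition of the radii, every far $v$ satisfies
\begin{equation}\label{eq:far}
a_v+\bigl|\{u\ne v:|\tau(u)-\tau(v)|\le\rho_u^j/\eps\}\bigr|\le\eps\Delta_v.
\end{equation}

\emph{Entangled pairs.} Let $v$ be far and let $u$ not be far. Call the pair \emph{entangled} if $I_u$ contains $\tau(v)$ or $\sigma^*(v)$. A middle $u$ is in at most $2\Delta_u$ entangled pairs. Now fix $v$, and consider a near $u$ that is entangled with $v$ but is not counted in~\eqref{eq:far}. Then $|\tau(u)-\tau(v)|>\Delta_u/\eps$. So $\sigma^*(v)\in I_u$ and $\Delta_v\ge\Delta_u/\eps-\Delta_u$. This gives
\[
|\sigma^*(u)-\sigma^*(v)|\le\Delta_u\le2\eps\Delta_v,
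\]
which leaves at most $4\eps\Delta_v$ choices of $u$. In total there are $O(\Gamma)$ entangled pairs.

Let $Z$ be the number of pairs with $v$ far, $u$ not far, and $I_u$ strictly between $\tau(v)$ and $\sigma^*(v)$.

\emph{Pair costs.} A pair containing a far candidate has the same cost in $y$ as in $\tau$, unless it is entangled. By~\eqref{eq:far}, all these pairs together cost $O(\Gamma)$ in $y$. In $\sigma^*$ they cost at least $Z-\sum_{v\text{ far}}a_v\ge Z-O(\Gamma)$, since $\sigma^*$ and $\tau$ order the $Z$ pairs oppositely.

Any other pair has the same cost in $y$ as in $\sigma^*$ unless
\[
|\sigma^*(u)-\sigma^*(v)|\le|y_u-\sigma^*(u)|+|y_v-\sigma^*(v)|.
\]
Charge such a pair to the member with the larger term on the right. That member is a middle candidate $v$, and it is charged at most $4\Delta_v$ times. Hence
\begin{equation}\label{eq:pairs}
\sum_{\{u,v\}}c_y(u,v)\le\opt-Z+O(\Gamma).
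\end{equation}

\emph{Penalty.} Put $Y_p=\{v:y_v\le p\}$. The deficiency vanishes for $p\notin[d]$, so the penalty is
\[
\sum_u\bigl(E'_{\tau(u)}(Y_{\tau(u)})+E_{y_u}(Y_{y_u})\bigr).
\]
For a far $u$, compare with the fair ranking $\tau$. The term of $u$ is at most $|Y_{\tau(u)}\sd\tau[\tau(u)]|$. Each member $v$ of this set is near and has $\tau(u)\in I_v$. By~\eqref{eq:far} applied to $u$, the term is at most $\eps\Delta_u$.

For every other $u$, compare with $\sigma^*$. The term of $u$ is at most the number of $v$ satisfying
\[
\sigma^*(v)\le\tau(u)<y_v\qquad\text{or}\qquad y_v\le y_u<\sigma^*(v).
\]
No $v$ satisfies both conditions, and a near $v$ satisfies neither. A middle $v$ is counted for at most $2\Delta_v$ candidates $u$. If a far $v$ is counted, then the pair is entangled or is one of the $Z$ pairs. So the penalty is at most $Z+O(\Gamma)$. Adding~\eqref{eq:pairs} completes the proof.
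\end{proof}

Fix a power $\delta$ of $1/2$ with $\delta\le\eps/c_\eps$, so that $\delta M\le\eps\opt$. A placement is \emph{admissible} if each $x_v$ is a dyadic subinterval of $J_v$ of size $\max(1,\delta|J_v|)$. Each candidate then has at most $1/\delta$ choices, and $\sum_v(|x_v|-1)\le\delta M$.

\begin{lemma}\label{lem:cells}
Let $y$ be as in Lemma~\ref{lem:complete}, and let $x$ be the admissible placement with $y_v\in x_v$ for all $v$. Then $\Psi(x)\le\Psi(y)+O(\delta M)$.
\end{lemma}

\begin{proof}
Say that an ordered pair $(u,v)$, possibly with $u=v$, \emph{overlaps} if its cells intersect and are not both singletons. The larger cell then contains both $y_u$ and $y_v$. So there are at most $4\sum_{v:|x_v|\ge2}|x_v|\le8\delta M$ overlapping pairs. Only these pairs can change cost.

Since $S_p\supseteq Y_p$, the deficiencies do not increase. The quantity $E_p(Y_p)$ changes by at most $3$ when $p$ increases by one. Thus, for $p\in x_u$,
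\[
E_p(S_p)\le E_{y_u}(Y_{y_u})+3(|x_u|-1)+|S_p\setminus Y_p|.
\]
Each $v\in S_p\setminus Y_p$ has $t_v\le p<y_v$, so $(u,v)$ overlaps. Averaging over $p\in x_u$ and summing over $u$ gives the claim.
\end{proof}

The last ingredient is proved in the next section.

\begin{theorem}\label{thm:min}
For fixed $\eps$ and $\delta$, a randomized polynomial-time algorithm finds an admissible $x$ with $\Ex\,\Psi(x)\le\Psi(x^*)+O(\delta M)$, where $x^*$ minimizes $\Psi$ over the admissible placements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Compute the ranges, apply Theorem~\ref{thm:min}, and convert the result into a fair ranking $\sigma$ by Lemma~\ref{lem:sound}. By Lemmas~\ref{lem:complete} and~\ref{lem:cells},
\[
\Ex\,C(\sigma)\le(1+O(\eps))\opt+O(\delta M)=(1+O(\eps))\opt.
\]
Since $C(\sigma)-\opt$ is nonnegative, Markov's inequality finishes the proof.
\end{proof}

\section{Minimizing the Surrogate Objective}\label{sec:min}

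Only the candidates of $V_p$ matter at position $p$, and we will see that they form a dense instance there. However, there are many positions, and a long range ties many of them together. We first solve an abstract problem with this structure.

\subsection{Rounding along nested intervals}

\begin{lemma}\label{lem:round}
Fix positive integers $a,r,\kappa$ and $\eta\in(0,1)$. Consider variables $x_v$, each with at most $a$ values and a dyadic range $J_v$. They are partitioned into $N$ possibly empty \emph{tracks}, and every integer lies in the ranges of at most $r$ variables of each track. Let
\[
\Phi(x)=\sum_p\omega_p\mathop{\Ex}_{\mathbf T\in[N]^\kappa}F_{p,\mathbf T}(x),
\]
where $\omega_p\ge0$, and $F_{p,\mathbf T}\in[-1,1]$ depends only on those variables of the tracks in $\mathbf T$ whose ranges contain $p$. Then a randomized polynomial-time algorithm finds $x$ with $\Ex\,\Phi(x)\le\min\Phi+O(\eta)\sum_p\omega_p$.
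\end{lemma}

\begin{proof}
Choose a constant $Q$ with $\sum_{j=1}^Q1/(j+1)>\kappa r\ln(a)/\eta^2$, and put $N_*=\lceil(Q+1)\kappa^2/\eta\rceil$. Solve the Sherali--Adams relaxation, which has a probability distribution on the assignments to each set of at most $rN_*$ variables, with consistent marginals. This linear program has polynomial size, and its value is at most $\min\Phi$. Write $\mu$ for the local distributions of an optimal solution.

\emph{Rounding.} Order the variables by nonincreasing size of range. Given a set $\mathcal R$ of \emph{seed} tracks, assign the variables in this order. A variable $x_v$ of track $T$ is drawn from $\mu$, conditioned on the values of the earlier variables $x_u$ that have $J_u\supseteq J_v$ and belong to a track of $\mathcal R\cup\{T\}$. If the conditioning event has probability zero, choose any value.

For a position $p$ and a set $\mathcal U$ of tracks, let $X_{\mathcal U}$ be the tuple of their variables whose ranges contain $p$. If $p\in J_v$, then the variables on which $x_v$ is conditioned are exactly its predecessors in $X_{\mathcal R\cup\{T\}}$. So for $\mathcal U\supseteq\mathcal R$, the law $\nu$ of $X_{\mathcal U}$ under the rounding is the product of the corresponding conditional probabilities.

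If $N\le N_*$, take all tracks as seeds. Then $\nu=\mu$ at every position, and nothing is lost. Otherwise, try each $q\in\{\kappa,2\kappa,\dots,Q\kappa\}$ with a uniformly random set of $q$ seeds, and keep the best outcome.

\emph{Analysis.} All entropies are taken under $\mu$ and involve at most $(Q+1)\kappa$ tracks at one position. For $T\notin\mathcal R$, define
\[
\chi(T,\mathcal R)=\sum_{v\in T:\ p\in J_v}H\bigl(x_v\mid\text{the predecessors of $x_v$ in }X_{\mathcal R\cup\{T\}}\bigr).
\]
Let $\mathcal T$ be a set of $\kappa$ tracks disjoint from $\mathcal R$. By the product formula for $\nu$, the relative entropy between the two laws of $X_{\mathcal R\cup\mathcal T}$ is
\begin{equation}\label{eq:kl}
\mathrm{KL}(\mu\,\|\,\nu)=H(X_{\mathcal R})+\sum_{T\in\mathcal T}\chi(T,\mathcal R)-H(X_{\mathcal R\cup\mathcal T}).
\end{equation}
On the other hand, the chain rule gives
\begin{equation}\label{eq:chain}
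\sum_{T\in\mathcal U}\chi(T,\mathcal U\setminus\{T\})=H(X_{\mathcal U}).
\end{equation}

Draw $p$ with probability proportional to $\omega_p$. Let $\bar H_q$ be the expectation of $H(X_{\mathcal U})/q$ for a uniformly random $q$-set $\mathcal U$. Then $0\le\bar H_q\le r\ln a$. Han's inequality~\cite{ct}, applied within each set of $q+1$ tracks, gives $\bar H_{q+1}\le\bar H_q$. By~\eqref{eq:chain} and symmetry, $\Ex\,\chi(T,\mathcal R)=\bar H_{q+1}$. So, over random disjoint $\mathcal R$ and $\mathcal T$, the mean of~\eqref{eq:kl} is
\[
q\bar H_q+\kappa\bar H_{q+1}-(q+\kappa)\bar H_{q+\kappa}\le(q+\kappa)(\bar H_q-\bar H_{q+\kappa}).
\]
This is at most $\eta^2$ for one of the values of $q$ that we try. Otherwise, telescoping would give $r\ln a\ge(\eta^2/\kappa)\sum_{j=1}^Q1/(j+1)$, contrary to the choice of $Q$.

For this $q$, Pinsker's and Jensen's inequalities bound the mean total variation distance between $\mu$ and $\nu$ by $\eta$. A uniform tuple $\mathbf T$ repeats a track or meets $\mathcal R$ with probability at most $\kappa(q+\kappa)/N\le\eta$. Hence the expected rounded value exceeds the value of the relaxation by at most $O(\eta)\sum_p\omega_p$.
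\end{proof}

\subsection{Reduction to tracks}
Given a family of dyadic intervals, possibly with repetitions, order it by nonincreasing size. The \emph{depth} of a member is one plus the number of earlier members containing it. If exactly $D$ members contain a point, then their depths are $1,\dots,D$. The following lemma groups depths into levels so that, on average, one level dominates at each point.

\begin{lemma}\label{lem:levels}
Let $\eta>0$ and $\Lambda=2^{\lceil2/\eta\rceil}$. Given a list of positive integers $D$, one can compute thresholds $0=N_0<N_1<\cdots$ with the following property. If the \emph{level} $j(D)$ is defined by $N_{j(D)}<D\le N_{j(D)+1}$, then $N_{j(D)+1}\le\Lambda D$ for each $D$, and $\sum N_{j(D)}\le\eta\sum D$ over the list.
\end{lemma}

\begin{proof}
Let $L=\lceil2/\eta\rceil$ and $N_j=2^{h+(j-1)L}$ for $j\ge1$, where $h\in\{0,\dots,L-1\}$. The first property holds for every $h$. The sum of $N_{j(D)}$ over all $h$ is a sum of distinct powers of two below $D$, so it is less than $2D$. Thus some $h$ has the second property.
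\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
\emph{Step I: writing $\Psi$ position by position.} Put $z_{v,p}=\one[t_v\le p]-\one[\tau(v)\le p]$. This is zero unless $v\in V_p$. In particular, the penalty at $p$ vanishes when $D(p)=0$, because $\tau$ is fair. A pair with disjoint ranges has a fixed cost. Spread the cost of each other pair evenly over $J_u\cap J_v$. Then $\Psi$ is a constant plus $\sum_{p:D(p)>0}\Psi_p$, where
\begin{equation}\label{eq:local}
\Psi_p=\sum_{\{u,v\}:\ p\in J_u\cap J_v}\frac{c_x(u,v)}{|J_u\cap J_v|}-\sum_{v\in V_p}z_{v,p}+(1+n_p)E_p(S_p).
\end{equation}
At most one frozen candidate occurs here. By Lemma~\ref{lem:ranges}, a pair of mobile candidates has coefficient at most $3/D(p)$, and a mobile candidate contributes at most $3/(\delta D(p))$ to $n_p$. Thus $n_p\le1+3/\delta$.

\emph{Step II: splitting groups into teams.} We divide each group into small teams, each of which is a representative sample of the group. Define depths among the mobile ranges of each group separately. Apply Lemma~\ref{lem:levels} with $\eta=\delta^2$ to the nonzero numbers $D_i(p)=|G_i\cap V_p|$, whose sum is $M$. Put $r=2\Lambda/\delta^4$.

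For each group $i$ and each level $j$ occurring among its depths, create $m=\lceil N_{j+1}/r\rceil$ \emph{teams}. Cut the depths in $(N_j,N_{j+1}]$ into at most $r$ rows of at most $m$ depths each. Independently map each row to the teams by a uniformly random injection. A member of $G_i$ joins the team that received its depth. Every team has at most $r$ members in any $V_p$.

Consider a term $\varphi(|S_p\cap G_i|)$ from Lemma~\ref{lem:greedy}(b) with $D_i(p)>0$. Let $c=|\tau[p]\cap G_i|$ and $j=j(D_i(p))$. Replace the term by
\[
\widetilde\varphi=\frac1m\sum_T\varphi\Bigl(c+m\sum_{v\in T}z_{v,p}\Bigr),
\]
where $T$ runs over the $m$ teams of group $i$ and level $j$. The average of the $m$ arguments is within $N_j$ of $|S_p\cap G_i|$, since only the members of lower levels are omitted. By convexity and the Lipschitz bound,
\[
\varphi(|S_p\cap G_i|)\le\widetilde\varphi+N_j\qquad\text{for every admissible }x.
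\]
For the fixed placement $x^*$, the expectation of each argument equals this average. Its variance is zero if $m=1$. Otherwise $m\le2\Lambda D_i(p)/r$, and the independence of the rows bounds the variance by $mD_i(p)\le\delta^4D_i(p)^2$. So at $x^*$,
\[
\Ex\,\bigl|\widetilde\varphi-\varphi(|S_p\cap G_i|)\bigr|\le N_j+\delta^2D_i(p).
\]
Let $\widetilde\Psi_p$ and $\widetilde\Psi$ result from all these replacements in~\eqref{eq:local}. As $0\le1+n_p=O(1/\delta)$, summing over $i$ and $p$ gives
\begin{equation}\label{eq:teams}
\Psi(x)\le\widetilde\Psi(x)+O(\delta M)\ \text{ for all admissible }x,\qquad
\Ex\,\widetilde\Psi(x^*)\le\Psi(x^*)+O(\delta M).
\end{equation}
Moreover, $\widetilde\varphi-\varphi(c)$ is a sum of one term per team. The term of $T$ depends only on the cells of $T\cap V_p$, and its absolute value is at most $|T\cap V_p|$.

\emph{Step III: expressing $\widetilde\Psi_p$ by averages.} Fix the teams. For each maximal range $J$ in a team, the members of that team with ranges inside $J$ form an \emph{agent} with range $J$. An agent is \emph{present} at $p$ if its range contains $p$, and it then has between $1$ and $r$ members in $V_p$. So the number $A(p)$ of present agents satisfies $A(p)\le D(p)\le rA(p)$. The members of a team in $V_p$ all belong to one agent.

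Repeating functions in Lemma~\ref{lem:greedy}(b) if there are fewer than four, we can write
\[
\widetilde\Psi_p=D(p)\,\Theta_p(U_0,\dots,U_5),\qquad
\Theta_p(U)=U_0+(1+U_5)\max_{1\le h\le4}(\theta_h+U_h).
\]
Here $D(p)U_0$ consists of the first two sums in~\eqref{eq:local}, with their signs, and $U_5=n_p$. For $1\le h\le4$, the number $D(p)\theta_h$ is the value of the $h$-th function at $\tau[p]$, and $D(p)U_h$ is the sum of its team terms. Since $\tau$ is fair, $\max_h\theta_h=0$.

By the bounds in Steps I and II, each $U_h$ is the sum of a constant in $\{0,1\}$, one term of size $O_{r,\delta}(1/A(p))$ per present agent, and one term of size $O_r(1/A(p)^2)$ per pair of present agents. Spread the first two kinds of terms over pairs. Then each $U_h$ is an average of $A(p)^2$ functions, one per ordered pair of present agents, all bounded by some $B=B(r,\delta)$. Each function depends only on the cells of the members of its two agents in $V_p$. On $[-B,B]^6$, the function $\Theta_p$ is bounded and Lipschitz, with constants depending only on $B$.

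\emph{Step IV: sampling tracks.} Define depths in the family of the ranges of all agents. Apply Lemma~\ref{lem:levels} to the nonzero numbers $A(p)$ with a parameter $\eta'$, obtaining thresholds $N'_j$ and a constant $\Lambda'$. For level $j$, form $N=N'_{j+1}$ tracks. The first $N'_j$ are empty, and each later track $h$ consists of the members of all agents of depth $h$. Each track has at most one agent present at any position, so it has at most $r$ variables there. Different levels use disjoint sets of variables.

Assign each position $p$ to the level $j$ of $A(p)$. In each $U_h$, replace by zero the functions that involve an agent of depth at most $N'_j$. This changes $U_h$ by at most $2BN'_j/A(p)$ and keeps it in $[-B,B]$. Since $N\le\Lambda'A(p)$, the result is the average, over all $N^2$ ordered pairs of tracks, of functions bounded by $B(\Lambda')^2$; a pair gets the zero function if one of its tracks has no agent present.

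Estimate these six averages from $K$ independent uniform pairs of tracks, and truncate the estimates to $[-B,B]$. For every fixed $x$, the mean error of each estimate is at most $B(\Lambda')^2/\sqrt K$. Let $F_{p,\mathbf T}(x)$ be the value of $\Theta_p$ at the estimates obtained from $\mathbf T\in[N]^{2K}$. Then, for every admissible $x$,
\[
\sum_p\Bigl|\widetilde\Psi_p(x)-D(p)\mathop{\Ex}_{\mathbf T}F_{p,\mathbf T}(x)\Bigr|
\le O_{r,\delta}\Bigl(\eta'+\frac{(\Lambda')^2}{\sqrt K}\Bigr)M.
\]
Choose first $\eta'$ and then $K$, depending only on $\delta$, so that this is at most $\delta M$.

Finally, rescale the bounded functions $F_{p,\mathbf T}$ and apply Lemma~\ref{lem:round} to each level that has a position assigned to it, with $a=1/\delta$, $\kappa=2K$ and $\omega_p=D(p)$. Set any remaining variables arbitrarily. For a sufficiently small constant $\eta$, the combined placement satisfies $\Ex\,\widetilde\Psi(x)\le\widetilde\Psi(x^*)+O(\delta M)$. Together with~\eqref{eq:teams}, this proves the guarantee. There are at most $M=O_\eps(d^2)$ relevant positions and at most $\Lambda'd$ tracks per level, so the running time is polynomial.
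\end{proof}

\section{Hardness under Arbitrary Prefix Quotas}

Theorem~\ref{thm:main} bounds the number of prefixes, and Theorem~\ref{thm:block} uses proportional quotas. These restrictions cannot both be dropped.

\begin{theorem}\label{thm:hard}
There is $\eps_0>0$ such that approximating fair rank aggregation with arbitrary quotas within $1+\eps_0$ is NP-hard. This holds even for a constant number of input rankings and groups of size at most three.
\end{theorem}

\begin{proof}
Maximum independent set in $3$-regular graphs is NP-hard to approximate within some constant factor greater than one~\cite{ak,cc}. Take such a graph with $N$ vertices and independence number $\iota\ge N/4$. Properly color its edges with five colors, greedily, and let $m_c$ be the number of edges of color $c$.

\emph{Quotas.} Divide $d=12N$ positions into consecutive intervals $L_0,Z_1,L_1,\dots,Z_9,L_9$. Each \emph{wall} $Z_j$ has $N$ positions. The \emph{left and right sites} of color $c$ are $L_{2c-2}$ and $L_{2c-1}$, with $m_c$ positions each. Every wall position has its own candidate, which forms a singleton group and is pinned there by two quotas. Every vertex $v$ has a group $\{v_1,v_2,v_3\}$.

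The \emph{window} of the $j$-th edge of color $c$ consists of $Z_{2c-1}$ and the $j$ positions on either side of it. We require the group of $v$ to have exactly one member in the window of each incident edge. These three windows are disjoint, so this can be expressed by exact quotas on the prefixes ending just before and at the end of each window.

By induction on $j$, the two extreme positions of the window of an edge hold one member from the group of each endpoint. A fair ranking thus chooses, for each edge, which endpoint takes the left position. It also chooses, for each vertex, a bijection between its three candidates and its three positions. Conversely, all such choices are fair. Call a vertex \emph{selected} if it takes the left position on all three edges. The selected vertices are independent, and any independent set can be selected.

\emph{Site costs.} Let $c_1<c_2<c_3$ be the colors at $v$, with indices taken modulo $3$. Candidate $v_i$ has cost $0$ at both sites of $c_i$. At the left and right sites of $c_{i+1}$ it has costs $0$ and $1$, respectively, both reduced by one if $i=1$. At every other site it has cost $2$.

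The bijection $v_i\mapsto c_i$ costs $0$. The bijection $v_i\mapsto c_{i+1}$ costs the number of right positions of $v$, minus one. Every other bijection sends some $v_i$ to $c_{i+2}$ and costs at least $1$. So the least cost of a group is $-1$ if its vertex is selected, and $0$ otherwise. Hence the least total site cost is $-\iota$, and a fair ranking of site cost $-t$ selects at least $t$ vertices.

\emph{Input rankings.} We apply McGarvey's construction~\cite{mcg} to classes of candidates. For disjoint sets $P$ and $Q$, take a ranking $(P,Q,\text{rest})$, and the ranking $(\text{rest},P,Q)$ in which the internal order of each of the three parts is reversed. The two agree exactly on the pairs in $P\times Q$. Their total distance to $\sigma$ is a constant plus twice the number of these pairs in which $\sigma$ puts the member of $Q$ first.

Classify the candidates $v_i$ by $(i,c_1,c_2,c_3)$. There are at most $30$ classes, and the members of a class $P$ have a common cost $\psi_P(j)$ at site $L_j$. For each $P$ and each $1\le j\le9$, add $|\psi_P(j)-\psi_P(j-1)|$ copies of the two rankings above. Use the sets $(P,Z_j)$ if the difference is positive and $(Z_j,P)$ if it is negative, identifying a wall with its candidates. This gives $O(1)$ inputs. By telescoping, the total distance to any fair ranking is a fixed number plus $2N$ times its site cost.

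The optimal total distance is at most $nd^2=O(N^2)$. So a $(1+\eps)$-approximate fair ranking selects at least $\iota-O(\eps N)=(1-O(\eps))\iota$ vertices. Taking $\eps$ small enough proves the theorem.
\end{proof}

\section{Conclusion and Future Work}
Under top-$k$ and block fairness, Kemeny aggregation can be approximated as well as without constraints, whatever the number of groups. With arbitrary quotas, a PTAS exists for every fixed number of prefixes, but not for an unbounded number unless $\mathsf P=\mathsf{NP}$.

The dependence of our running times on $\eps$ is very large, and we make no claim of practical efficiency. Under block fairness the exponent of the polynomial depends on $\eps$, and it would be interesting to remove this dependence. Our results do not settle the strict proportional fairness of~\cite{cdks}, which imposes the rounded quotas $\lfloor\alpha_ip\rfloor$ and $\lceil\beta_ip\rceil$ on every prefix of length $p\ge k$. The proof of Lemma~\ref{lem:greedy} needs exact proportionality, while the quotas in Theorem~\ref{thm:hard} are far from proportional.

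\end{document}
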